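\documentclass[aps,12pt,notitlepage,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\mathrm{tr}\,}

\begin{document}

\title{Creation of a positronium pair by two photons:\\
the complete leading order and the radiative correction at high energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The process $\gamma\gamma\to\mathrm{Ps}\,\mathrm{Ps}$ is calculated completely at order $\alpha^{10}$.
All forty diagrams are summed in closed form. This gives every helicity amplitude and the total cross
sections for pairs of para- and orthopositronium, with their full energy dependence. For parapositronium
the triangle and box diagrams interfere so strongly that near threshold either set alone overestimates
the cross section, by a factor of 16 or 25. For orthopositronium we find a helicity selection rule.
The Hamiltonian anomaly proposed for this process is shown to give no additional contribution. We also
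obtain the order $\alpha^{11}$ term of the high-energy cross section for two parapositronia,
$\sigma=\frac{\pi\alpha^{10}}{12m^2}\left[1+\frac{\alpha}{\pi}\left(\frac{947}{90}+\frac{302}{5}\ln2
-28\ln^22-\frac{53}{12}\pi^2\right)\right]$.
\end{abstract}

\maketitle

\section{Introduction}

The creation of two positronium atoms by two photons is one of the simplest reactions with two bound
states in QED. Shilin and Pervushin \cite{SP} studied it for parapositronium $P$. From an estimate of the
triangle diagram $P\to\gamma\gamma^*$ they built a contact term, called the Hamiltonian anomaly, and found
the cross section due to this term alone. It tends to $\pi\alpha^{10}/(48M^2)$ at high energy, where $M=2m$
and $m$ is the electron mass. They pointed out that box diagrams also contribute at leading order, but did
not calculate them.

Other parts of the problem have been treated separately. Gevorkyan, Kuraev and Volkov \cite{GKV} found the
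lowest-order high-energy limit, which comes from one-photon exchange. The box diagrams, with a gluon in
place of the virtual photon, describe the production of meson pairs \cite{BL,BCS,Qiao}, and their QCD
corrections are known for quarkonia \cite{YCQ}. In QCD colour forbids the remaining diagrams at leading
order, while in QED all are equally important. Aslam et al.\ \cite{Aslam} summed all diagrams for four
leptons at rest, in the decay $\mathrm{Ps}_2\to\gamma\gamma$. Tree amplitudes with leptonium can now also be
generated numerically \cite{MG}. We know of no analytic result for the complete process, and of no
calculation of a radiative correction to it.

Our purpose is to supply both. The calculation is short because the virtual photon has the same $|q^2|$
in all box diagrams. Their sum then reduces to two Lorentz generators acting on the spin matrix of one atom.

Section \ref{s:amp} sets up the amplitude, and Section \ref{s:sum} sums the diagrams.
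Sections \ref{s:hel} and \ref{s:cs} give the helicity amplitudes and cross sections.
Section \ref{s:ham} deals with the Hamiltonian anomaly, and Section \ref{s:nlo} with the radiative correction.

\section{Amplitude for two bound states}\label{s:amp}

We work in the centre-of-mass frame and take $\sqrt s/4$ as the unit of energy. The photons have momenta
$k_i=2n_i$. The atoms have momenta $2p$ and $2p'$, velocity $\beta$ and production angle $\theta$:
$$
n_{1,2}=(1,0,0,\pm1),\qquad p=(1,x,0,z),\qquad p'=(1,-x,0,-z),
$$
where $x=\beta\sin\theta$ and $z=\beta\cos\theta$. In these units $m^2$ equals
$$\rho=1-\beta^2=4M^2/s .$$
The photon polarizations $e_i$ have components only along the axes 1 and 2. Put
\begin{gather*}
\delta_{1,2}=1\mp z,\qquad D=\delta_1\delta_2=x^2+\rho,\qquad
\Sigma=\frac1{\delta_1^2}+\frac1{\delta_2^2}=\frac4{D^2}-\frac2D,\\
a_i=pe_i,\qquad a=a_1a_2,\qquad c=-e_1e_2,\qquad g_i=\hat n_i\hat e_i ,
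\end{gather*}
with $\hat q=q_\mu\gamma^\mu$.

We use the standard nonrelativistic factorization \cite{NRQED,KKS}. It applies for $\beta\gg\alpha$, when
the atoms separate much faster than their constituents move inside them. At leading order the constituents
share the momentum of an atom equally, and only $S$ states are produced. Each atom brings a factor
$\psi_n(0)/\sqrt m$, with $\psi_n(0)^2=m^3\alpha^3/(8\pi n^3)$. The product of its positron and electron
spinors is replaced by $\Pi/\sqrt2$, where
$$
\Pi=\gamma^5(\hat p+m)\quad\text{(para)},\qquad \Pi=\hat v(\hat p+m)\quad\text{(ortho)} .
$$
Here $v$ is the complex conjugate of the polarization vector. For the second atom we write $\Pi'$ and $w$.
Up to a phase the amplitude is
\begin{equation}
\mathcal M=(4\pi\alpha)^2\,\frac{\psi_n(0)\psi_{n'}(0)}{2m}\,T=\frac{\pi\alpha^5\rho}{(nn')^{3/2}}\,T,
\label{norm}
\end{equation}
where $T$ is the sum of the Dirac traces.

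Every diagram has two fermion lines joined by a virtual photon. The real photons can be attached in
$4\cdot5=20$ ways. In the twenty \emph{direct} diagrams each line closes on one atom. In the twenty
\emph{box} diagrams each line runs from one atom to the other, and Fermi statistics gives a minus sign.

Let $U_I$ be the factor acquired by the electron leg of the first atom when it absorbs the set
$I\subset\{1,2\}$ of real photons, summed over orderings. Let $V_I$ be the same for the positron leg.
As in the second-order form of the Dirac equation \cite{FG}, we use
$$
\hat e_j(\hat q-\hat k_j+m)=2(qe_j+g_j)-(\hat q-m)\hat e_j .
$$
The last term either annihilates the external spinor or cancels the preceding propagator. The denominators
are $(p-k_i)^2-m^2=-4\delta_i$ and $(p-k_1-k_2)^2-m^2=8$. Hence $U_\emptyset=V_\emptyset=1$ and
\begin{equation}
\begin{aligned}
U_i&=-\frac{a_i+g_i}{2\delta_i},&\qquad U_{12}&=\tfrac14\left[c+U_1(a_2+g_2)+U_2(a_1+g_1)\right],\\
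V_i&=\frac{a_i-g_i}{2\delta_i},& V_{12}&=\tfrac14\left[c-(a_2-g_2)V_1-(a_1-g_1)V_2\right].
\end{aligned}
\label{legs}
\end{equation}
For the second atom one replaces $a_i\to-a_i$ and $\delta_1\leftrightarrow\delta_2$.

In a box diagram each line carries away the momentum $p+p'=(2,\mathbf 0)$. The virtual photon therefore has
$q^2=4$ if both real photons are on one line, and $q^2=-4$ otherwise. This sign can be assigned to the legs:
it is $-1$ for each photon on a positron leg, times $-1$ for each photon on the first atom. Define
$$
\Pi^\pm_I=\sum_{J\subset I}(\pm1)^{|J|}\,V_J\,\Pi\,U_{I\setminus J},\qquad
\langle X,Y\rangle=\tr(X\gamma^\mu Y\gamma_\mu).
$$
With $\bar I$ the complement of $I$, the sum of all forty diagrams is $T=T_{\rm dir}+T_{\rm box}$, where
\begin{equation}
T_{\rm dir}=\sum_I\frac{\tr(\Pi^+_I\gamma^\mu)\,\tr(\Pi'^{+}_{\bar I}\gamma_\mu)}
{(2p-\sum_{i\in I}k_i)^2},\qquad
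T_{\rm box}=-\frac14\sum_I(-1)^{|I|}\langle\Pi^-_I,\Pi'^{-}_{\bar I}\rangle .
\label{master}
\end{equation}

\section{Summation of the diagrams}\label{s:sum}

The five Dirac structures are mutually orthogonal in the form $\langle\,,\rangle$. The tensor structure
drops out, since $\gamma^\mu\sigma^{\alpha\beta}\gamma_\mu=0$. We shall need
\begin{equation}
\langle\hat v,\hat w\rangle=\langle\gamma^5\hat v,\gamma^5\hat w\rangle=-8\,vw,\qquad
\langle\gamma^5,\gamma^5\rangle=-16 .
\label{form}
\end{equation}

Introduce the operators
$$F_iX=\tfrac12[g_i,X],\qquad G=a_1F_2+a_2F_1 .$$
The $F_i$ are Lorentz generators. They preserve each Dirac structure, annihilate $\gamma^5$, and are
antisymmetric with respect to $\langle\,,\rangle$. On vectors and axial vectors they act as
\begin{equation}
F_iv=n_i(e_iv)-e_i(n_iv),\qquad F_iF_jv=c\,n_i(n_jv)-2e_i(e_jv)\quad(i\ne j).
\label{F}
\end{equation}

For one photon, (\ref{legs}) gives
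\begin{equation}
\Pi_i^+=-\frac{\{g_i,\Pi\}}{2\delta_i},\qquad \Pi_i^-=-\frac{(a_i-F_i)\Pi}{\delta_i}.
\label{one}
\end{equation}
For two photons we use $\frac12\{g_1,g_2\}=2c+\kappa\gamma^5$, where $\kappa$ is a number. For $i\neq j$ it implies
\begin{align*}
g_ig_j\Pi+\Pi g_jg_i&=(4c+2[F_i,F_j])\Pi+\kappa\{\gamma^5,\Pi\},\\
g_1\Pi g_2+g_2\Pi g_1&=(4c-2\{F_1,F_2\})\Pi+\kappa\{\gamma^5,\Pi\}.
\end{align*}
The matrix $\{\gamma^5,\Pi\}$ is a scalar for para and a tensor for ortho. Its trace with $\gamma^\mu$
vanishes, and it is orthogonal to $\Pi'$, which has no scalar part. We may therefore omit it in
(\ref{master}). Then
\begin{align*}
\Pi U_{12}+V_{12}\Pi&=\frac1{2D}\left(G-a-2c+cD+z[F_1,F_2]\right)\Pi,\\
V_1\Pi U_2+V_2\Pi U_1&=\frac1{2D}\left(G-a+2c-\{F_1,F_2\}\right)\Pi .
\end{align*}
The sum and the difference of these lines are $\Pi_{12}^\pm=\frac12\mathcal K^\pm\Pi$, with
\begin{equation}
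\mathcal K^+=c+\frac{2(G-a)}D-\frac{F_1F_2}{\delta_2}-\frac{F_2F_1}{\delta_1},\qquad
\mathcal K^-=c-\frac{4c}D+\frac{F_1F_2}{\delta_1}+\frac{F_2F_1}{\delta_2}.
\label{K}
\end{equation}

Now move all operators from $\Pi'$ to $\Pi$. This reverses their order and changes the sign of each $F_i$.
On $\mathcal K^\pm$ it exactly undoes the replacement $a_i\to-a_i$, $\delta_1\leftrightarrow\delta_2$. The
terms $I=\emptyset$ and $I=\{1,2\}$ in (\ref{master}) are thus equal. For any spins the twenty box diagrams
add up to
\begin{equation}
T_{\rm box}=-\tfrac14\langle\mathcal R\Pi,\Pi'\rangle,\qquad
\mathcal R=\mathcal K^-+\frac{(a_2-F_2)(a_1-F_1)}{\delta_1^2}+\frac{(a_1-F_1)(a_2-F_2)}{\delta_2^2}.
\label{R}
\end{equation}

Only the vector part of $\Pi_I^+$ enters $T_{\rm dir}$. By (\ref{one}) and (\ref{K}), it is present only for
$|I|=1$ in the para case, and only for $|I|=0,2$ in the ortho case. Both parts of $T$ thus vanish for a mixed
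para--ortho pair, as charge conjugation demands.

\section{Helicity amplitudes}\label{s:hel}

By parity it is enough to take $\mathbf e_1=(1,i,0)/\sqrt2$. Equal photon helicities correspond to
$e_2=e_1^*$ and $c=1$. Opposite helicities correspond to $e_2=e_1$ and $c=0$. In both cases $2a=x^2$.
We label the two cases by the angular momentum along the beam, $0$ or $2$.

\subsection{Parapositronium}

The direct part consists of two triangles joined by a photon. Its denominators are
$(2p-k_i)^2=-4\tau_i$, where
$$\tau_i=2\delta_i-\rho=\delta_i^2+x^2 .$$
Each trace is a Levi-Civita tensor, and their contraction gives
$$
\tr(\Pi_1^+\gamma^\mu)\,\tr(\Pi'^{+}_2\gamma_\mu)
=\frac{16}{\delta_1^2}\det\begin{pmatrix}2-\rho&\delta_2&a_2\\ \delta_2&2&0\\ -a_1&0&-c\end{pmatrix}
=\frac{16}{\delta_1^2}\left(c\delta_1^2+2a-2c\tau_1\right).
$$

On $\gamma^5$ the operator $\mathcal R$ is the number $\mathcal R_0=a\Sigma+c-4c/D$. From (\ref{F}) we have
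$p'Gp=4a$ and $p'F_iF_jp=c\delta_j^2+2a$. Together with $pp'=2-\rho$ and $\delta_1^3+\delta_2^3=8-6D$, this gives
$$p'\mathcal Rp=-\rho\mathcal R_0-2c+4a/D .$$
By (\ref{form}), $T_{\rm box}=2p'\mathcal Rp+4\rho\mathcal R_0$. So for arbitrary polarizations
\begin{equation}
T_{\rm dir}=\sum_{i=1,2}\frac4{\delta_i^2}\left(2c-\frac{c\delta_i^2+2a}{\tau_i}\right),\qquad
T_{\rm box}=2\rho\mathcal R_0-4c+\frac{8a}D .
\label{parts}
\end{equation}
Substituting $2a=D-\rho$ and $c=1$ or $0$, we obtain
\begin{equation}
T^P_0=(4-\rho^2)\Sigma-\frac{8\rho}D,\qquad
T^P_2=2(2-\rho)-(4+\rho^2)\Sigma+\frac4{\tau_1}+\frac4{\tau_2}.
\label{TP}
\end{equation}

At threshold $T^P_2=0$, while the two parts (\ref{parts}) of $T_0^P$ are $8$ and $-10$. The triangles alone
would give 16 times the true cross section, and the boxes alone 25 times. At $\theta=90^\circ$ and
$\beta=\sqrt2-1$ the cancellation in $T_0^P$ is complete.

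\subsection{Orthopositronium}

In the direct diagrams the virtual photon now turns into one of the atoms and has $q^2=4\rho$.
Equations (\ref{master}), (\ref{form}) and (\ref{R}) give
$$T=w\cdot(4\mathcal K^++2\rho\mathcal R)v .$$
Put $\omega=2+\rho-2\rho/D$. Collecting the coefficients of $a-G$, $c$, $F_1F_2$ and $F_2F_1$, we find
\begin{equation}
4\mathcal K^++2\rho\mathcal R=\frac{2\omega}D\Bigl(2G-2a+cD-\{F_1,F_2\}+z[F_1,F_2]\Bigr)
+\frac{2\rho}D\Bigl(\{F_1,F_2\}-2c\Bigr).
\label{TO}
\end{equation}
For atoms of helicities $h$ and $h'$ we take $v=v_h$ and $w=w_{h'}$, where
\begin{gather*}
v_\pm=w_\mp=(0,\cos\theta,\mp i,-\sin\theta)/\sqrt2,\\
v_0=(\beta,\sin\theta,0,\cos\theta)/\sqrt\rho,\qquad w_0=(-\beta,\sin\theta,0,\cos\theta)/\sqrt\rho .
\end{gather*}

For equal photon helicities (\ref{F}) gives $\{F_1,F_2\}=2$. The last term of (\ref{TO}) vanishes, and
$$
T_0^O=\frac{2\omega}D\Bigl[-(1+\beta^2)\,wv+2w^0\,\mathbf p\cdot\mathbf v-2v^0\,\mathbf p\cdot\mathbf w
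+2i\,\mathbf p\cdot(\mathbf w\times\mathbf v)\Bigr].
$$
The bracket does not contain the beam direction. Inserting the polarization vectors, we get
\begin{equation}
T_0^O(h,h')=\frac{2\omega}D\,(1+\beta)^{1+h}(1-\beta)^{1-h}\,\delta_{hh'} .
\label{TO0}
\end{equation}
Thus photons of equal helicity create only atoms of equal helicity, and the spin state of the pair is
independent of the angle. The same pattern is known in $\gamma\gamma\to W^+W^-$ \cite{BB}.

For opposite photon helicities write $\tilde v=v^1+iv^2$. Then $wGv=x(w^0\tilde v-v^0\tilde w)$ and
$wF_1F_2v=wF_2F_1v=-\tilde w\tilde v$, so
$$
T_2^O=\frac{2\omega}D\left[2x(w^0\tilde v-v^0\tilde w)-x^2\,wv\right]+\frac{8x^2}{D^2}\,\tilde w\tilde v .
$$
With $N=2\sin^2\theta-D$ the nine amplitudes are
\begin{equation}
\begin{gathered}
T_2^O(\pm,\mp)=\frac{4x^2}{D^2}(1\pm\cos\theta)^2,\qquad
T_2^O(\pm,\pm)=-\frac{2\rho x^2N}{D^2},\\
T_2^O(\pm,0)=T_2^O(0,\mp)=\frac{2\sqrt{2\rho}\,\beta xN}{D^2}(\cos\theta\pm1),\\
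T_2^O(0,0)=\frac{2x^2}{D^2}\left[(1+\rho)N-D\right].
\end{gathered}
\label{TO2}
\end{equation}

\section{Cross sections}\label{s:cs}

Take both atoms in the ground state and include the factor $1/2$ for identical particles. In ordinary units
(\ref{norm}) gives
\begin{equation}
\frac{d\sigma}{dz}=\frac{3\rho^3}{256}\,\sigma_*\sum_{\rm spins}|T|^2,\qquad |z|\le\beta,\qquad
\sigma_*=\frac{\pi\alpha^{10}}{3M^2}\approx1.67\cdot10^{-43}\ \mathrm{cm}^2 .
\label{dsig}
\end{equation}
The sum runs over the spins of the atoms. For orthopositronium we square (\ref{TO0}) and (\ref{TO2}) and use
$\beta^2\sin^2\theta=D-\rho$:
$$
\sum|T_0^O|^2=\frac{4\omega^2}{D^2}(4-\rho)(4-3\rho),\qquad \sum|T_2^O|^2=4\sum_{j=0}^4\frac{s_j}{D^j},
$$
where
\begin{align*}
s_0&=8+8\rho+3\rho^2,& s_1&=-64-80\rho-44\rho^2-6\rho^3,\\
s_2&=64+192\rho+164\rho^2+48\rho^3+3\rho^4,& s_3&=-4\rho(32+48\rho+26\rho^2+3\rho^3),\\
s_4&=4\rho^2(16+16\rho+3\rho^2).
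\end{align*}

All integrals over $|z|\le\beta$ are elementary. For $X_j=\int dz/D^j$ we have
$$
X_0=2\beta,\qquad X_1=L\equiv\ln\frac{1+\beta}{1-\beta},\qquad
X_{j+1}=\frac\beta{j\rho^j}+\frac{2j-1}{2j}X_j\quad(j\ge1).
$$
The amplitude $T_2^P$ also contains $H=1/\tau_1+1/\tau_2$. Partial fractions give
\begin{gather*}
\int H\,dz=2L,\qquad\int H^2dz=\frac{4\beta}{\rho^2}+\frac{2L}{2-\rho},\\
\int\Sigma H\,dz=\frac{4(L-\beta)}{\rho^2}+\frac{4\beta}{\rho(4-\rho)}+\frac{12L}{(4-\rho)^2}.
\end{gather*}
The complete cross sections at order $\alpha^{10}$ are therefore
\begin{align}
\frac{256\,\sigma_0^P}{\sigma_*}={}&2\beta\left(128-32\rho-208\rho^2-80\rho^3+128\rho^4+22\rho^5+3\rho^6\right)
\nonumber\\
&+3\rho^3L\left(16-32\rho+24\rho^2+8\rho^3+\rho^4\right),\label{sP0}\\
\frac{256\,\sigma_2^P}{\sigma_*}={}&2\beta\Bigl(128+256\rho-80\rho^2+176\rho^3-64\rho^4+34\rho^5+3\rho^6
-\frac{48\rho^2(4+\rho^2)}{4-\rho}\Bigr)\nonumber\\
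&-3\rho L\Bigl(128-48\rho^2+32\rho^3-8\rho^4-\rho^6-\frac{32\rho^2}{2-\rho}
+\frac{96\rho^2(4+\rho^2)}{(4-\rho)^2}\Bigr),\label{sP2}\\
\frac{256\,\sigma_0^O}{\sigma_*}={}&\rho^2(4-\rho)(4-3\rho)
\left[2\beta(8-14\rho+3\rho^2)+3\rho L(8-4\rho+\rho^2)\right],\label{sO0}\\
\frac{256\,\sigma_2^O}{\sigma_*}={}&2\beta\rho^2\left(128+384\rho+328\rho^2+90\rho^3+9\rho^4\right)\nonumber\\
&-3\rho^3L\left(128+128\rho+56\rho^2+4\rho^3-3\rho^4\right).\label{sO2}
\end{align}
For unpolarized photons $\sigma=(\sigma_0+\sigma_2)/2$. By (\ref{norm}), summing over all bound states of
both atoms multiplies each formula by $\zeta(3)^2$.

Near threshold, $\alpha\ll\beta\ll1$, the unpolarized cross sections are
\begin{equation}
\sigma^P\simeq\frac{\pi\alpha^{10}}{64M^2}\,\beta,\qquad \sigma^O\simeq3\sigma^P .
\label{thr}
\end{equation}
At high energy they are
\begin{equation}
\sigma^P\to\sigma_*,\qquad \sigma^O\simeq\frac{16\pi\alpha^{10}M^2}{3s^2}.
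\label{high}
\end{equation}
These limits allow three independent checks.
\begin{enumerate}
\item At $\beta=0$ the Pauli principle puts the two electrons in a spin singlet, and likewise the two
positrons. This state has spin zero, and its para--para and ortho--ortho weights are $1/4$ and $3/4$.
Accordingly, our amplitudes become $T_2=0$, $T_0^P=-2$ and $T_0^O=2\delta_{hh'}$. This tests the relative
sign and weight of the direct and box diagrams.
\item The value $|T_0^P|=2$ corresponds to the amplitude $A=(4\pi\alpha)^2/m^2$ for free leptons
$e^-_\uparrow e^-_\downarrow e^+_\uparrow e^+_\downarrow$ at rest. For a molecule with wave function $\Psi$ it gives
$$
\Gamma(\mathrm{Ps}_2\to\gamma\gamma)=\frac{A^2|\Psi(0)|^2}{128\pi m^4}=\frac{2\pi^3\alpha^4}{m^8}|\Psi(0)|^2,
$$
which is the rate found in \cite{Aslam}.
\item Equation (27) of \cite{GKV} gives $\pi\alpha^{10}(1+2\cos^2\phi_0)/(96m^2)$ at high energy, for
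linear polarizations at relative angle $\phi_0$. It already contains the averaging factor $1/4$, through
Eq.~(6) of that paper. Its sum over the four polarization states equals $\sigma_*$.
\end{enumerate}

\section{Hamiltonian anomaly}\label{s:ham}

The QED interaction contains no time derivatives, and (\ref{master}) includes all diagrams of its order.
It remains to see what becomes of the contact term of \cite{SP}. That term was identified in the model
$$
\mathcal L=\tfrac12(\mathbf E^2-\mathbf B^2)+\mathbf E\cdot\mathbf J,\qquad \mathbf J=C\phi\,\mathbf B,\qquad
\mathbf E=\dot{\mathbf A}+\nabla A_0 ,
$$
where $\phi$ is the positronium field and $C$ is a constant.

In the Coulomb gauge the Gauss law fixes the longitudinal field, $\mathbf E_L=-\mathbf J_L$. The canonical
momentum is $\boldsymbol\pi=\dot{\mathbf A}+\mathbf J_T$, so
$$
\mathcal H_{\rm int}=-\boldsymbol\pi\cdot\mathbf J+\tfrac12\mathbf J^2 .
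$$
The second term is the Hamiltonian anomaly. But the first term, taken twice, contributes at the same order
$C^2$. The contraction of two momenta is $i(\mathbf q^2\delta_{ij}-q_iq_j)/q^2$. The two contributions
multiply the same product $J_i(q)J_j(-q)$ and add up to
\begin{equation}
\frac{\mathbf q^2\delta_{ij}-q_iq_j}{q^2}+\delta_{ij}=\frac{q_0^2\delta_{ij}-q_iq_j}{q^2}.
\label{cancel}
\end{equation}
Up to the factor $i$, the right side is the covariant propagator of $\mathbf E$. The contractions that involve
$\mathbf B$ already have their covariant form.

The contact term thus cancels the noncovariant part of photon exchange, which is an instance of Matthews'
theorem \cite{Matthews}. What remains is the covariant exchange of a photon between two $P\gamma\gamma$
vertices. In QED this is $T_{\rm dir}$ of (\ref{parts}), and nothing is to be added to (\ref{TP}). The complete
cross section is twice the value quoted in \cite{SP} near threshold, and sixteen times that value at high energy.

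\section{Radiative correction at high energy}\label{s:nlo}

Let $u=-(2p-k_1)^2/M^2$, so that $2\delta_1=\rho(1+u)$. For $\rho\to0$ at fixed $u>0$, both amplitudes
(\ref{TP}) have modulus $16/[\rho(1+u)]^2$. Adding the backward peak, we get from (\ref{dsig})
\begin{equation}
d\sigma^P=\sigma_*\,\frac{3\,du}{(1+u)^4}=\sigma_*\,3y^2dy,\qquad y=\frac1{1+u}\in(0,1).
\label{weight}
\end{equation}

We now take the limit $s\to\infty$ of the next order in $\alpha$. By the standard power counting of
high-energy QED \cite{CW}, a cross section that does not decrease comes only from diagrams that can be divided
in the momentum-transfer channel by cutting photon lines. Charge conjugation allows the transition
$\gamma\to P$ to couple only to an odd number of these photons. Three-photon exchange is of relative order
$\alpha^2$. So are the binding corrections, up to a logarithm. Emission of one real photon,
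$\gamma\gamma\to PP\gamma$, is forbidden by charge conjugation.

Hence only two corrections remain. Each triangle is multiplied by $1+\frac\alpha\pi f(u)$, and the photon
propagator by $1+\frac\alpha\pi f_{\rm vp}(u)$. Denoting the average with the weight $3y^2dy$ by a bar, we have
\begin{equation}
\sigma^P_\infty=\sigma_*\Bigl[1+\frac\alpha\pi\bigl(4\bar f+2\bar f_{\rm vp}\bigr)\Bigr].
\label{nlo0}
\end{equation}

\subsection{One-loop functions}

Both functions are taken from the literature. With $b=\sqrt{1-y}$ and $\Lambda=\ln\frac{1+b}{1-b}$, the
electron vacuum polarization is
$$
f_{\rm vp}=-\frac89+\frac1{3b^2}+\frac{3b^2-1}{6b^3}\,\Lambda .
$$
The one-loop correction to the $\gamma\gamma^*$ vertex of a ${}^1S_0$ state was calculated analytically by
Sang and Chen for $e^+e^-\to\eta_c\gamma$ \cite{SC}; see \cite{FJS} for spacelike photons. It is proportional
to $C_F\alpha_s$, which becomes $\alpha$ in QED. In our variables it is $f=f_1+\dots+f_5$, with
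\begin{equation}
\begin{gathered}
f_1=-2-\frac1{2(2-y)},\qquad f_2=\Bigl[\frac1{(2-y)^2}-1\Bigr]\ln\frac2y,\qquad f_3=\frac32\,b\Lambda,\\
f_4=\frac{3y-2}8\,(\Lambda^2+\pi^2),\qquad
f_5=\frac{1-y}2\Bigl[\frac{\pi^2}6-\mathrm{Li}_2\Bigl(1-\frac2y\Bigr)\Bigr].
\end{gathered}
\label{f}
\end{equation}

More precisely, \cite{SC} gives the cross-section factor $1+2C_F\frac{\alpha_s}\pi\,\mathrm{Re}f$ on the cut
$u<-1$, and (\ref{f}) is its continuation to $u>0$. The continuation is unique. The one-loop function is
analytic off the cut, real for $u>-1$, grows at most logarithmically, and is no more singular than $1/(1+u)$ at
$u=-1$. If two such functions have the same real part on the cut, their difference times $\sqrt{1+u}$ is entire
and grows more slowly than $u$, so it is constant. The constant is fixed by the known correction
$2f(0)=\pi^2/4-5$ to the parapositronium width \cite{HB}, which (\ref{f}) reproduces.

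\subsection{Integration over the momentum transfer}

Put $l=\ln2$. We need the integrals
$$
K=\int_0^1\frac{\ln(2/y)}{2-y}\,dy=\frac{\pi^2}{12}+\frac{l^2}2,\qquad
\int_0^1\frac{\ln(2/y)}{(2-y)^2}\,dy=l,
$$
$$
\int_0^1b^{2j}\Lambda\,db=\frac1{2j+1}\Bigl(2l+\sum_{k=1}^j\frac1k\Bigr),\qquad
\int_0^1\Bigl(\frac2b-\frac\Lambda{b^2}\Bigr)db=2l-2 .
$$
For $Y_j=\int_0^1(1-b^2)^j\Lambda\,db$ they give $Y_2=\frac{16}{15}l-\frac{11}{30}$ and
$Y_3=\frac{32}{35}l-\frac{38}{105}$. In $\bar f_4$ and $\bar f_5$ we integrate once by parts, using
$$
\frac{d\Lambda}{db}=\frac2y,\qquad \frac d{dy}\mathrm{Li}_2\Bigl(1-\frac2y\Bigr)=\frac{2\ln(2/y)}{y(2-y)} .
$$
The five averages are
\begin{align*}
\bar f_1&=\frac74-6l,\qquad\bar f_2=\frac83+14l-12K,\qquad
\bar f_3=9(Y_2-Y_3)=\frac{48}{35}l-\frac3{70},\\
\bar f_4&=\frac{\pi^2}{32}+\frac98Y_3-Y_2=\frac{\pi^2}{32}-\frac4{105}l-\frac{17}{420},\\
\bar f_5&=\frac{\pi^2}{32}+\frac14\int_0^1\frac{4y^2-3y^3}{2-y}\ln\frac2y\,dy
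=\frac{\pi^2}{32}+\frac32l+\frac{29}{24}-2K .
\end{align*}
Their sum is
$$
\bar f=\frac{133}{24}+\frac{65}6l-7l^2-\frac{53}{48}\pi^2\approx-1.2101 .
$$
For the vacuum polarization,
$$
\bar f_{\rm vp}=-\frac89+3Y_2+\int_0^1(1-b^2)^2\Bigl(\frac2b-\frac\Lambda{b^2}\Bigr)db
=\frac{128}{15}l-\frac{262}{45}\approx0.0926 .
$$
Inserting these in (\ref{nlo0}), we obtain through order $\alpha^{11}$
\begin{equation}
\sigma^P_\infty=\frac{\pi\alpha^{10}}{12m^2}\left[1+\frac\alpha\pi\left(\frac{947}{90}+\frac{302}5\ln2
-28\ln^22-\frac{53}{12}\pi^2\right)\right].
\label{nlo}
\end{equation}
The coefficient of $\alpha/\pi$ is about $-4.655$, so the cross section is lowered by $1.08\%$. The relative
correction is the same for both photon helicity states and for all $S$ levels.

\section{Conclusion}

We have obtained the complete leading order of $\gamma\gamma\to\mathrm{Ps}\,\mathrm{Ps}$. The amplitudes are
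(\ref{TP}), (\ref{TO0}) and (\ref{TO2}), and the total cross sections are (\ref{sP0})--(\ref{sO2}). They replace
the partial estimate of \cite{SP}, whose contact term is a part of ordinary photon exchange. At high energy
the parapositronium cross section is now known to one more order, Eq.~(\ref{nlo}). The one-loop vertex used
there is due to \cite{SC}; its application to this process and the integration are new.

The results have three limitations. For $\beta\lesssim\alpha$ the interaction between the outgoing atoms must
be included, which is a four-body Coulomb problem. For orthopositronium, two-photon exchange (compare
\cite{GPS}) gives a constant cross section of order $\alpha^{12}/M^2$, so (\ref{sO0}) and (\ref{sO2}) dominate
only for $s\ll M^2/\alpha$. Finally, the correction of relative order $\alpha$ at finite energy has not been
calculated here.

\end{document}
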